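# Algebraic decay and domain growth at the parity-conserving transition of a one-dimensional nonequilibrium kinetic Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A kinetic Ising chain whose kinks perform a branching annihilating random walk is investigated analytically at its parity-conserving (PC) transition. It is proved that after a quench the kink density lies between $ct^{-1/2}$ and $Ct^{-1/9}$. At a small temperature factor $p_T$ it lies between $cp_T^{1/3}$ and $Cp_T^{1/10}$. Up to logarithms, the structure factor grows at least as the inverse square of the time-averaged kink density. No scaling hypothesis is used.

## I. Introduction

Absorbing phase transitions at which the number of kinks is conserved modulo 2 form the PC universality class [1–3]. Menyhárd and Ódor [4] studied the spins underlying the kinks. After a quench from a random state they measured the kink density $n(t)\propto t^{-y}$ and the structure factor $S(t)=\sum_r\langle s_0s_r\rangle\propto t^{x}$. At finite temperature they measured $n(p_T)\propto p_T^{\alpha_n}$. They found $y=0.285$, $x=0.570$ and $\alpha_n=0.222$. They explained the relation $x=2y$ by hyperscaling, together with the numerically observed vanishing of the cluster exponent $\eta$.

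Later simulations are much more precise [5,6], the best value being $y=0.28719(5)$ [6]. Exact work has treated a model without a transition [7] and has established duality relations [8,9]. Swart and Vrbenský [10] introduced a one-sided model and conjectured its critical point and order parameter. To our knowledge, however, no power-law upper bound on the density has been proved at any PC critical point. For directed percolation in 1+1 dimensions, such a bound [11] and hyperscaling [12] are known. Those proofs use monotonicity, which is not available here.

In the present paper we obtain such bounds for the model of ref. [10]. Write $\bar n(t)=t^{-1}\int_0^t n$. Throughout, $c$ and $C$ are positive constants that may change from line to line.

**Theorem.** *At the transition point of the model of Section II, for $t\ge2$ and $0<p_T\le1$,*

$$ct^{-1/2}\le n(t)\le Ct^{-1/9},\tag{1}$$

$$cp_T^{1/3}\le n(p_T)\le Cp_T^{1/10},\tag{2}$$

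$$S(t)\ge \frac{c}{[\bar n(t)\log t]^2}\ge\frac{c\,t^{2/9}}{\log^2t}.\tag{3}$$

*The upper bound in (1) holds for every initial state. Moreover, $r$ consecutive bonds contain a kink at time $t$ with probability at least*

$$\frac{n(2t+r)}{\bar n(t)+7/\sqrt r}-Ce^{-cr}.\tag{4}$$

The central point is the upper bound in (1). We show that two clusters born far apart in time rarely touch. We then show that they would touch too often if both survived with large probability.

## II. The model

Let $s_j=\pm1$, $j\in\mathbb Z$, and let $n_j=(1-s_{j-1}s_j)/2$ indicate a kink on bond $j$. Spin $j$ flips at rate

$$w_j=a\,n_j+b\,n_{j-1}.\tag{5}$$

A kink on bond $i$ thus hops at rate $a$, toggling bonds $i,i+1$. It branches at rate $b$, toggling bonds $i+1,i+2$. This is the one-sided rebellious voter model, whose transition was located numerically at $a/(a+b)=0.500(2)$ [10]. We put $a=b=1$, and check in Section III A that this point borders the active phase.

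Give every site $j$ two independent Poisson clocks of rate one. A ring of the first flips $s_j$ if $n_j=1$, and a ring of the second flips $s_j$ if $n_{j-1}=1$. A *seed* $e_j$ is a single minus spin at $j$, with kinks on bonds $j,j+1$. Its survival probability is $\rho(t)$. Four properties will be used.

**(P1) Linearity.** The sitewise product of two configurations driven by the same clocks is again driven by those clocks.

**(P2) One-sidedness.** The spins at sites $\le k$ evolve autonomously.

**(P3) Duality** [9,10,13]. A product $\prod_{j\in A}s_j(t)$ equals the product of earlier spins over a set evolved backwards in time. If $j\in A$, the first clock at $j$ toggles $\{j-1,j\}$ in $A$, and the second toggles $\{j-2,j-1\}$. This *backward set* is the mirror image of the kink process. Hence $n(t)=\rho(t)/2$ for the random initial state, and $\langle n_j(t)\rangle\le\rho(t)$ for any initial state. For the random state, $\langle s_0s_r\rangle$ is an extinction probability, so it is nonnegative.

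**(P4) Speeds.** The leftmost kink never moves left, and it advances or disappears at rate one. If it starts on bond 1, it is on a bond $\le k$ at time $t$ with probability at most $P(\mathrm{Poisson}(t)\le k)$. The rightmost kink advances by at most two bonds at a time, at total rate at most three. It therefore advances $k$ bonds within time $k/20$ with probability at most $Ce^{-ck}$.

## III. Exact identities

### A. A square root of the generator

Fix $k\ge2$ and put $s_j=+1$ for $j\le0$. By (P2), the kinks $\omega$ on bonds $1,\dots,k$ form a finite Markov chain, which is absorbed at $\emptyset$. Let $\omega^i$ be $\omega$ with bond $i$ toggled, and set $\omega^{k+1}=\omega$. If $X_i$ toggles bonds $i$ and $i+1$, the generator is

$$\mathcal L=\sum_{i\le k}n_i(X_i-1)+\sum_{i<k}n_i(X_{i+1}-1).$$

For $1\le i\le k+1$ define $T_if(\omega)=s_{i-1}f(\omega^i)$. These operators anticommute and square to one. Also $T_in_i=(1-n_i)T_i$, $T_i$ commutes with the other $n_j$, and $T_{i+1}T_i=(1-2n_i)X_i$. The last of them, $\sigma=T_{k+1}$, is multiplication by $s_k$. Put

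$$D=\sum_{i=1}^k d_i,\qquad d_i=n_i(T_i+T_{i+1}).$$

This is a non-Hermitian version of the Majorana supercharges of refs. [14,15]. The $d_i$ anticommute when their indices differ by two or more, while

$$d_i^2=n_iT_{i+1}(T_i+T_{i+1})=n_i(1-X_i),$$

$$d_id_{i+1}+d_{i+1}d_i=n_i\left[1+(2n_{i+1}-1)T_{i+2}T_{i+1}\right]=n_i(1-X_{i+1}).$$

Together with $n_i(s_{i-1}+s_i)=0$, this gives

$$D^2=-\mathcal L,\qquad D1=0,\qquad D\sigma+\sigma D=2n_k.\tag{6}$$

In particular $D$ commutes with $e^{t\mathcal L}$, and $Ds_k=2n_k$. For every $f$,

$$Df(\emptyset)=0,\qquad Df(\{1\})=f(\emptyset)-f(\{1,2\}),\qquad Df(\{1,2\})=\mathcal Lf(\{1\}).\tag{7}$$

The third formula follows from the first two and (6).

Now let $\lambda\ge0$ and $H=\mathcal L-2\lambda n_k$. By (6), $(D+\lambda\sigma)^2=\lambda^2-H$, so $D+\lambda\sigma$ commutes with $e^{\tau H}$. By the Feynman–Kac formula,

$$u(\omega)=e^{\tau H}s_k(\omega)=\langle e^{-2\lambda V}s_k(\tau)\rangle_\omega,\qquad V=\int_0^\tau n_k\,dt.$$

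From $(D+\lambda\sigma)u=e^{\tau H}(2n_k+\lambda)$ we obtain

$$Du=2\langle e^{-2\lambda V}n_k(\tau)\rangle_\omega+2\lambda\langle e^{-2\lambda V};\,s_k(\tau)\ne s_k(0)\rangle_\omega.\tag{8}$$

Since $1\le e^{-2\lambda V}+2\lambda V$, it follows for $\lambda>0$ that

$$P_\omega\big(s_k(\tau)\ne s_k(0)\big)\le\frac{Du}{2\lambda}+2\lambda\langle V\rangle_\omega.\tag{9}$$

*Location of the transition (not used below).* For general $a,b$ and finitely many kinks on the whole line, the same computation gives $D^2=-b\mathcal L$ with $d_i=n_i(aT_i+bT_{i+1})$. Evaluate $De^{t\mathcal L}1_\emptyset=e^{t\mathcal L}D1_\emptyset$ at a single kink. This gives $a-b+b\rho(t)=a\chi(t)$, where $\chi(t)$ is the probability that there is again exactly one kink. Thus $\rho\ge1-a/b$, and the model is active for all $b>a$.

### B. Occupation times

For $f(\emptyset)=0$, let $\Gamma_1(f)$ and $\Gamma_2(f)$ be the values of $\int_0^\infty e^{t\mathcal L}f\,dt$ at $\{1\}$ and $\{1,2\}$. Equation (7) gives, for every $f$,

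$$\Gamma_2(Df)=f(\emptyset)-f(\{1\}),\qquad \Gamma_1(Df)=\Gamma_2\big(f(\emptyset)-f\big).\tag{10}$$

Let $V_k$ be the total time for which the seed $e_1$ occupies bond $k$. Taking $f=s_k$,

$$\langle V_k\rangle=1,\qquad m_k:=\Gamma_1(n_k)=\int_0^\infty P_{e_1}(s_k(t)=-1)\,dt.\tag{11}$$

For $k=1$ one has $\langle V_1\rangle=m_1=1$ directly.

Let $\Delta_1(\tau)$ and $\Delta_2(\tau)$ denote $\int_0^\infty P(s_k(t)\ne s_k(t+\tau))\,dt$ for the single kink and for the seed. By (10), $\Gamma_2(Du)\le2$. Since $1-u\le2P_\omega(s_k(\tau)=-1)+2\lambda\langle V\rangle_\omega$, we also have $\Gamma_1(Du)\le2m_k+2\lambda\tau$. Integrating (9) with $\lambda=(2\tau)^{-1/2}$ gives

$$\Delta_2(\tau)\le\sqrt{8\tau},\qquad \Delta_1(\tau)\le\tau+\sqrt{8\tau}\,m_k.\tag{12}$$

Next consider the two-time function of the seed,

$$g_k(\tau)=\int_0^\infty\langle n_k(t)\,n_k(t+\tau)\rangle_{e_1}dt.$$

Take $f=s_k\,e^{\tau\mathcal L}n_k$. By (6), $Dn_k=-\mathcal Ls_k/2$, and therefore

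$$Df=2n_k\,e^{\tau\mathcal L}n_k+\tfrac12\partial_\tau\big(s_k\,e^{\tau\mathcal L}s_k\big).$$

Here $f(\emptyset)=0$. By (7) and $n_k=Ds_k/2$, we have $f(\{1\})=-P_{e_1}(s_k(\tau)=-1)$. Thus (10) reads

$$2g_k(\tau)=\Delta_2'(\tau)+P_{e_1}(s_k(\tau)=-1).$$

Furthermore,

$$\int_0^RP_{e_1}(s_k(t)=-1)\,dt=\int_0^\infty\big[P_{e_1}(s_k(t)=-1)-P_{e_1}(s_k(t+R)=-1)\big]dt\le\Delta_2(R).$$

Consequently, uniformly in $k$,

$$\int_0^Rg_k(\tau)\,d\tau\le\sqrt{8R},\qquad m_k\le C\sqrt k.\tag{13}$$

For the second bound we take $R=2k$ and bound the contribution of later times by (P4).

## IV. Decay of the kink density

Let $F$ be the first time at which the seed $e_1$ has a kink on a bond $\ge k$, and put $q_k=P(F<\infty)$. By (P4),

$$q_k-Ce^{-ck}\le\rho(k/20),\qquad \rho(2k)\le q_k+Ce^{-ck}.\tag{14}$$

It therefore suffices to bound $q_k$.

### A. The lower bound

For large $k$, the variable $\int_0^{2k}n_k\,dt$ has mean at least $1/2$, by (11) and (P4). By (13), its second moment is at most $8\sqrt k$. The Cauchy–Schwarz inequality gives $q_k\ge1/(32\sqrt k)$, which is the lower bound in (1).

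### B. Two seeds rarely touch

Drive two seeds with the same clocks. Both are born at site 1, the first at time 0 and the second at time $\tau$. Primes refer to the second seed. Let $l$ be the leftmost kink of the first and $r'$ the rightmost kink of the second. Let $\theta\ge\tau$ be the first time at which both are alive and $l\le r'+2$. We claim that

$$\int_0^RP(\theta<\infty)\,d\tau\le C(1+\sqrt R).\tag{15}$$

The second seed has a kink on bond $k$ at time $t$ exactly when the backward set started from $\{k-1,k\}$ at time $t$ contains site 1 at time $\tau$. The same holds for the first seed, with time 0 in place of $\tau$. After the reflection $j\mapsto k+1-j$, this gives

$$g_k(\tau)=\int_\tau^\infty P\big(n_k(t)=n_k'(t)=1\big)\,dt.\tag{16}$$

For two configurations driven by the same clocks, let $\Phi(s,s')$ be the expected total time for which both have a kink on bond $k$. It is at least the expectation of its own value at any later time.

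Let $j\le k$. Whenever the seed $e_j$ has a kink on bond $k$, exactly one of the four pairs below has a common kink there, by (P1). Hence (11) gives

$$\Phi(s,s')+\Phi(se_j,s')+\Phi(s,s'e_j)+\Phi(se_j,s'e_j)\ge1.\tag{17}$$

Suppose now that

$$(n_{j-1},n_j)=(0,1),\qquad(n'_{j-1},n'_j)=(1,0).\tag{18}$$

For the next unit of time, condition on all clocks outside the sites $j-2,\dots,j+2$. Consider four possibilities for the ten remaining clocks, with no rings other than those listed:

- nothing rings;
- the first clock at $j$ rings once;
- the second clock at $j$ rings once;
- the first and then the second clock at $j$ ring once each.

Each has probability at least $e^{-10}/2$. All spins other than $s_j,s'_j$ evolve identically in the four cases, since only sites $j+1$ and $j+2$ read site $j$. By (18), the four outcomes form a quadruple as in (17). Thus (18) implies $\Phi\ge e^{-10}/2$.

If $\tau<\theta<\infty$, then at time $\theta$ the difference $l-r'$ is 1 or 2, by (P4). Put $j=l$ and suppose $j\le k$. In the first case (18) holds.

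In the second case, with probability $e^{-12}$ the only ring at sites $j-3,\dots,j+2$ during a unit of time is one ring of the first clock at $j-2$. This ring produces (18). In both cases $\Phi\ge e^{-22}/2$, so the strong Markov property and (16) give

$$P\big(\tau<\theta<\infty,\ l(\theta)\le k\big)\le2e^{22}g_k(\tau).$$

Integrate over $\tau\le R$, use (13), and let $k\to\infty$. The remaining event $\theta=\tau$ requires $l(\tau)\le4$. Its probability has integral at most $\sum_{j\le4}\langle V_j\rangle=4$. This proves (15).

### C. The spread of arrival times

Before $\theta$ the two seeds have no common kink, so no clock acts on both. Thus $P(\theta<\infty)$ is the same as for two *independent* seeds.

Let $F,F'$ be their arrival times, each measured from birth. If $F'+\tau<F<\infty$, then at time $F'+\tau$ the second seed has reached bond $k$. At that time the first is alive and entirely to the left of $k$. Hence $\theta<\infty$, and

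$$\int_0^RP(\theta<\infty)\,d\tau\ge\frac R2\,P\big(|F-F'|>R;\ F,F'<\infty\big).\tag{19}$$

We show that $F$ cannot be concentrated. The idea of using the randomness of the overall time scale is related to the time-change coupling of ref. [16].

Let $k\ge3$, and let $K$ be the number of jumps made up to time $F$. A state with $N$ kinks jumps at rate $2N$, so (11) gives $\langle K\rangle\le2\sum_{j<k}\langle V_j\rangle\le2k$.

Condition on a sequence of jumps for which $F<\infty$. Then $F=\sum_{i\le K}E_i/(2N_i)$, with independent unit exponentials $E_i$. The sum $G=\sum E_i$ is Gamma distributed and independent of the ratios $E_i/G$. Hence $\log F$ is $\log G$ plus an independent variable. Its density is therefore at most $K^Ke^{-K}/(K-1)!\le\sqrt K$.

The part of an interval of length $2R$ lying in $[k/20,\infty)$ has logarithmic length at most $40R/k$. Also $\langle\sqrt K;F<\infty\rangle\le\sqrt{2kq_k}$. It follows that

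$$P\big(|F-F'|\le R;\ F,F'<\infty\big)\le q_k\Big[40R\sqrt{2q_k/k}+P(F<k/20)\Big].$$

We may assume $P(F<k/20)\le q_k/4$, since otherwise $q_k\le Ce^{-ck}$. Choose $R=\sqrt{kq_k}/250$. The right-hand side is then at most $q_k^2/2$, so (15) and (19) yield

$$Rq_k^2\le C(1+\sqrt R).$$

If $R\le1$, then $q_k\le C/k$. Otherwise $q_k^2\sqrt R\le C$, that is, $q_k^{9/4}k^{1/4}\le C$. In either case

$$q_k\le Ck^{-1/9}.\tag{20}$$

Together with (14) and (P3), this completes the proof of (1).

## V. Finite temperature

Let each spin also flip spontaneously at rate $p_T$, which creates kink pairs inside domains. Each such flip on the backward set changes the sign of the product in (P3). Averaging over these flips and letting $t\to\infty$ gives a unique stationary state, with

$$n(p_T)=\tfrac12\big\langle1-e^{-2p_TW}\big\rangle_{e_1},\qquad W=\sum_jV_j.$$

The average on the right refers to the zero-temperature seed.

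On $\{F=\infty\}$ we have $W=\sum_{j<k}V_j$. Thus $n(p_T)\le q_k/2+p_Tk$. Taking $k\approx p_T^{-9/10}$ in (20) gives the upper bound in (2).

For the lower bound, use $W\ge W'=\sum_{j\le k}\int_0^{2k}n_j\,dt$. As in Section IV A, $\langle W'\rangle\ge k/2$ and $\langle W'^2\rangle\le8k^{5/2}$ for large $k$. Since $1-e^{-v}\ge v-v^2/2$,

$$n(p_T)\ge p_Tk/2-8p_T^2k^{5/2}.$$

The choice $k=\lfloor(32p_T)^{-2/3}\rfloor$ proves (2) for small $p_T$. For the remaining values, adjust $c$.

## VI. The factor of two

### A. The quench identity

Let $\mu$ be the uniform distribution on the finite chain. Changing variables in each term of $D$ gives

$$\mu(Df)=\sum_{i=1}^k\mu(s_if).$$

Apply this to $f=e^{t\mathcal L}u$. The right-hand side becomes $\sum_i\langle s_i(0)\,e^{-2\lambda V}s_k(t+\tau)\rangle$, where $V$ is now the occupation time during $[t,t+\tau]$.

The factor $e^{-2\lambda V}$ is the average of $\prod_v s_{k-1}(v)s_k(v)$ over a Poisson process of times $v$ of rate $\lambda$. By (P3), the sum is therefore the probability that the corresponding backward set has exactly one site in $[1,k]$ at time 0.

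Let $k\to\infty$, which is allowed by (P4), and move the observed site to the origin. Equation (8) becomes

$$2\langle e^{-2\lambda V}n_0(t+\tau)\rangle+2\lambda\langle e^{-2\lambda V};\,s_0(t)\ne s_0(t+\tau)\rangle=\kappa(t,\tau).\tag{21}$$

Here $\kappa$ is the probability that $A'\triangle A''$ is a single site at time 0. The backward set $A'$ starts from $\{0\}$ at time $t+\tau$. The backward set $A''$ starts empty, and pairs $\{-1,0\}$ are added to it modulo 2 at the Poisson times.

At $\lambda=0$, (21) says that $\chi(t)=2n(t)$. Stop any backward set when it first becomes a single site. This shows that, in a run of length $T$, the expected time it spends as a single site is at most

$$\int_0^T\chi=2T\bar n(T).\tag{22}$$

Put

$$p(t,\tau)=P\big(s_0(t)\ne s_0(t+\tau)\big),\qquad z(t,\tau)=1-\langle e^{-2\lambda V}\rangle.$$

By (P3), $2p$ and $z$ are survival probabilities of backward sets, the latter that of $A''$. Both are therefore nonincreasing in $t$.

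As in (9), equation (21) gives $p\le\kappa/(2\lambda)+2\lambda\tau n(t)$. Average over $t\in[0,T]$, use (22), and take $\lambda=(2\tau)^{-1/2}$. The result is

$$p(T,\tau)\le\sqrt{8\tau}\;\bar n(T).\tag{23}$$

### B. The structure factor

Let $2\le r\le t/8$, and let $\Lambda=2^J\in[2r,4r)$. Write $\bar n=\bar n(t)$. By (23), $p(t',\ell)\le C\bar n\sqrt\ell$ for all $t'\ge t/2$.

Run the backward set from $\{r\}$ at time $t$, freezing particles when they reach sites $\le0$. Its part on $1,\dots,r$ is the mirror image of the chain of Section III, with $k=r$, started from a single kink. By (P2), it is independent of the history of the spins at sites $\le0$.

Let $I(v)$ be the parity of this part after backward time $v$, with $I=1$ for $v<0$. By (P4), the part is empty at $v=\Lambda$ except with probability $Ce^{-cr}$. We work on this event.

Each jump of $I$ deposits one particle at site 0. The only other deposits are pairs $\{-1,0\}$. Hence

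$$s_r(t)=\prod_{\text{jumps }v}s_0(t-v)\prod_{\text{pairs }v}\big(1-2n_0(t-v)\big).$$

The expected numbers of pairs and of jumps are $m_r$ and $m_r+m_{r-1}$. Both are at most $C\sqrt r$, by (13). The second product therefore differs from 1 with probability at most $C\bar n\sqrt r$.

We treat the first product by dyadic coarsening, as in Young's theory of integration [17]. Choose $U$ uniformly in $[0,\Lambda]$. For $0\le i\le J$, let $Y_i$ be the first product with every $v$ rounded down to the grid $U+2^i\mathbb Z$.

- Passing to $Y_0$ moves each jump by less than one. This changes the product with probability at most $C\bar n\sqrt r$.

- Let $\ell=2^i$. For $Y_i\ne Y_{i+1}$, some cell of length $\ell$ must contain an odd number of jumps. In addition, $s_0$ must differ at two specified times a distance $\ell$ apart. By (12), the expected number of such cells is
$$\frac1\ell\int_{-\ell}^\infty P\big(I(v)\ne I(v+\ell)\big)\,dv\le2+\sqrt{8/\ell}\;m_r.$$
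Independence then gives $P(Y_i\ne Y_{i+1})\le C\bar n(\sqrt\ell+m_r)\le C\bar n\sqrt r$.

- The total number of jumps is odd, so $Y_J$ is either $s_0(t-U)$ or $s_0(t-U+\Lambda)$. It differs from $s_0(t)$ with probability at most $C\bar n\sqrt r$.

Adding these contributions,

$$P\big(s_0(t)\ne s_r(t)\big)\le C\bar n\sqrt r\,\log r+Ce^{-cr}.\tag{24}$$

Take $R=c_1/(\bar n\log t)^2$ with $c_1$ small. By (1), $R\to\infty$ and $R\le t/8$ for large $t$. Since all correlations are nonnegative, (24) gives $S(t)\ge R/2-C$. Together with (1), this proves (3) for large $t$. For bounded $t$, use $S\ge1$.

### C. Empty intervals

Let $P_*$ be the probability that bond 0 is occupied at some time in $[T,T+R]$. For $t\ge T$ and $\tau\le R$, both $p(t,\tau)$ and $z(t,\tau)$ are at most $P_*$. The first term in (21) equals $\partial_\tau z/\lambda$, so

$$\partial_\tau z/\lambda+2\lambda P_*\ge\kappa.$$

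If $A''$ is already empty at time $t-T$, then $A'\triangle A''=A'$ at time 0. Hence

$$\kappa\ge\chi(t+\tau)-P\big(A''\ne\emptyset\text{ at time }t-T,\ |A'|=1\text{ at time }0\big).$$

The joint law of $A'$ and $A''$ at time $t-T$ does not depend on $t$. By (22), the average of the subtracted term over $t\in[T,2T]$ is at most $2z(T,\tau)\bar n(T)\le2P_*\bar n(T)$. Averaging also over $\tau\in[0,R]$ gives

$$\frac{P_*}{\lambda R}+2\lambda P_*\ge2n(2T+R)-2P_*\bar n(T).$$

With $\lambda=(2R)^{-1/2}$,

$$P_*\ge\frac{n(2T+R)}{\bar n(T)+\sqrt{2/R}}.$$

Finally put $R=r/20$. If the bonds $-r+1,\dots,0$ are empty at time $T$, then by (P2) and (P4) bond 0 is occupied during $[T,T+R]$ with probability at most $Ce^{-cr}$. This proves (4).

## VII. Summary and conclusions

Algebraic decay of the kink density and algebraic growth of the structure factor have been established at a PC transition point. Whenever the exponents exist, the theorem gives

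$$\tfrac19\le y\le\tfrac12,\qquad \tfrac1{10}\le\alpha_n\le\tfrac13,\qquad x\ge2y.$$

The measured values of refs. [4–6] are consistent with these bounds.

The factor of two of ref. [4] is bounded from both sides. Suppose that $n(t)$ is of order $t^{-y}$. By (24), spins remain correlated over distances up to $t^{2y}/\log^2t$. By (4), an interval of length $t^{2y}$ already contains a kink with probability bounded away from zero. The equality $x=2y$ requires in addition that the correlation length and the domain size have the same exponent, which is not proved here.

The existence and exact value of $y$ also remain open, and the exponent $1/9$ is not expected to be optimal. The proofs concern the one-sided rates (5). Their transfer to the flip-and-exchange rates of ref. [4] rests on universality.
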